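\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\size}{\mathit{size}}
\newcommand{\scratch}{\mathit{scratch}}
\newcommand{\during}{\mathrm{mem_{during}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Time}{\mathrm{Time}}
\newcommand{\sur}{\mathrm{sur}}
\newcommand{\Dy}{\mathrm{Dy}}
\newcommand{\anchor}{\mathrm{anchor}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\post}{\mathrm{post}}
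\newcommand{\rel}{\mathrm{rel}}

\title{An Approximation Scheme for Peak Memory Scheduling\\ on Graphs of Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ordering the operations of a computation graph so as to minimize peak memory is the weighted one-shot black pebbling problem. Jin, Purohit, Svitkina, Vee and Wang solved it on series-parallel graphs of bounded out-degree and proved it strongly NP-hard on out-trees. We give a deterministic $(1+\eps)$-approximation for every $n$-node computation graph of treewidth $t$, with arbitrary degrees and weights, in time $2^{\widetilde O(t/\eps)}\cdot n^{1+o(1)}$. The same bound holds for clique-width $t$ when an expression is given. The main tool is a structure theorem: at a loss of $1+\eps$, any schedule can be rearranged so that each part of a balanced decomposition is executed in only $(t/\eps)\cdot\log^{3}(\eps^{-1}\log n)$ uninterrupted runs, up to a constant factor.

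The method also gives approximation schemes for weighted pathwidth and weighted cutwidth, which are NP-hard on trees. If each value may be recomputed or offloaded a bounded number of times, it matches the optimal cost while using a factor $1+\eps$ more memory. Finally, we show that exact peak memory minimization is strongly NP-hard on oriented trees of maximum degree three. Thus, unless $\mathrm{P}=\mathrm{NP}$, the loss of $1+\eps$ cannot be avoided even for bounded degree.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

The order in which a program executes its operations determines how many intermediate results it must hold at once. For a large machine learning model, that order can decide whether the model runs on a given device at all. In \emph{peak memory scheduling}, the program is a directed acyclic graph (DAG). Every node produces an output of known size, which occupies memory until its last consumer has run. We seek the topological order whose largest memory use is smallest.

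On general DAGs the problem has no constant-factor approximation under the Small Set Expansion hypothesis \cite{WAPL14}. However, machine learning graphs tend to have small treewidth \cite{KPS19}. With this motivation, Jin, Purohit, Svitkina, Vee and Wang \cite{JPS23} developed a theory of dominant schedules. They used it to solve series-parallel graphs of out-degree $d$ in time $2^{O(d\log d)}\mathrm{poly}(n)$, and they proved strong NP-hardness when $d$ is unbounded. They also point out that real graphs are only close to series-parallel and may have a few nodes of high degree. Their algorithm tolerates neither deviation.

This leaves the motivating question open: does small treewidth make peak memory tractable? We show that it does if an arbitrarily small relative error is allowed, and that the running time can then be almost linear. We also show that it does not if the answer must be exact, even for treewidth one and degree three. We know of no earlier approximation scheme for the problem, even on out-trees.

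\subsection{Comparison of Models}

Our scheduling results are stated in the computation graph model of \cite{JPS23}, recalled in Section~\ref{sec:computation}, where an operation may also use scratch memory while it runs. The proofs take place in a more general \emph{local load model}, defined in Section~\ref{sec:model}. There one orders a set of events, and the memory in use is a sum of nonnegative terms, each of which sees only a few events. It differs from the node sum model of \cite{JPS23} in two useful ways. Nonnegativity allows relative errors to be added up, and a term may make a decision by looking at the order of its own events.

\subsection{Pebbling Games and Graph Layouts}

Without scratch memory, peak memory scheduling is the weighted one-shot black pebbling game. With unit weights it is register sufficiency \cite{Set75}. Two standard relaxations allow a value to be computed again (\emph{rematerialization}) or to be copied to slow memory and fetched later (\emph{offloading}, or red-blue pebbling \cite{HK81}). If the requirement of a topological order is dropped, one arrives at the layout parameters pathwidth and cutwidth. The local load model covers all of these, provided that each value is recomputed or transferred a bounded number of times.

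\subsection{Technical Overview and Our Contributions}

Throughout, $0<\eps\le 1/2$, width parameters are at least $1$, and the treewidth of a digraph is that of its underlying undirected graph. All algorithms are deterministic, and arithmetic operations have unit cost. We abbreviate
\[
\Time(k,n):=2^{O(k\log^4 k)}\cdot n^{1+o(1)},
\]
where the $o(1)$ term depends on $n$ alone.

\paragraph{Peak memory.}
Our main result places no restriction on degrees or weights.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For an $n$-node computation graph of treewidth $t$, a schedule whose peak memory is at most $1+\eps$ times the optimum can be found in time $\Time(t/\eps,n)$. The same holds for a computation graph of clique-width $t$ that is given by a $t$-expression.
\end{restatable}

The clique-width version covers dense patterns of unbounded treewidth, such as an all-to-all exchange between two groups of shards.

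\paragraph{Gathering.}
Split the instance recursively along small separators. This gives a hierarchy of \emph{clusters} of depth $D=O(\log n)$. An optimal schedule may enter and leave a cluster many times, and a dynamic program must remember something about each visit. Our structure theorem (Theorem~\ref{thm:gather}) says that some near-optimal schedule visits every cluster only $O((t/\eps)\log^2D\log(D/\eps))$ times. A visit can be described by two rounded numbers, so for fixed $t$ and $\eps$ the dynamic program has $2^{O((\log\log n)^4)}=n^{o(1)}$ states per cluster.

For one cluster it is easy to reduce the number of visits: merge consecutive visits during which the rest of the graph holds nearly the same amount of memory. The difficulty is to do this for all clusters at once. An event is displaced once for each of the $D$ clusters around it, and the errors add up. Allowing error $\eps/D$ per level leaves at least $D/\eps$ visits, which leads to superpolynomial tables.

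Two ideas overcome this. First, we start from a schedule whose \emph{total} memory use over time cannot be lowered without raising it somewhere. In such a schedule, the memory held by any idle part of the instance first falls and then rises between two of its boundary events. This holds simultaneously for all parts, including differences of nested clusters. Second, we split the outside of a cluster of depth $i$ into $O(\log D)$ such differences, following the binary expansion of $i$. We merge visits only if \emph{each} of these parts holds nearly the same amount. An event is still displaced up to $D$ times, but each unit of memory that it sees is rounded only $O(\log D)$ times.

\paragraph{Rematerialization and offloading.}
A \emph{plan} may compute, store, fetch and release each value several times, up to given quotas, and it pays for each operation (see Section~\ref{sec:plans}).

\begin{restatable}{theorem}{planthm}\label{thm:plans}
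Consider an $n$-node computation graph of treewidth $t$ with nonnegative scratch and with quotas at most $c$. Given a budget $M>0$ that some plan meets, one can find in time $\Time(ct/\eps,n)$ a plan that uses memory at most $(1+\eps)M$ and costs no more than the cheapest plan with memory at most $M$.
\end{restatable}

\paragraph{Pathwidth and cutwidth.}
Weighted cutwidth and weighted pathwidth are NP-hard on trees \cite{MS88,MT09}. Unweighted pathwidth is NP-hard on distance-hereditary graphs \cite{KBMK93}, which have clique-width at most three \cite{GR00}. All these cases admit approximation schemes.

\begin{restatable}{theorem}{layoutthm}\label{thm:layout}
On $n$-vertex graphs of treewidth $t$, vertex-weighted pathwidth, edge-weighted cutwidth and their directed versions can be approximated within $1+\eps$ in time $\Time(t/\eps,n)$. For weighted pathwidth and weighted directed pathwidth, the same holds for graphs given by a $t$-expression.
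\end{restatable}

\paragraph{Hardness.}
The hard instances of \cite{JPS23} have a node of large out-degree, so one might hope to extend their exact algorithm to bounded treewidth and bounded degree. This is not possible unless $\mathrm{P}=\mathrm{NP}$.

\begin{restatable}{theorem}{hardthm}\label{thm:hard}
Peak memory scheduling is strongly NP-hard, even with zero scratch, on DAGs whose underlying undirected graph is a tree of maximum degree three.
\end{restatable}

Strong NP-hardness also excludes a polynomial dependence on $1/\eps$ in Theorem~\ref{thm:main}. A polynomial dependence on $t$ would refute the Small Set Expansion hypothesis \cite{WAPL14}.

\subsection{Related work}

The closest work is \cite{JPS23}. We borrow its model and its use of separate release events, and our hardness proof adapts its reduction from 3-Partition. Earlier exact algorithms handle in-trees \cite{Liu87} and series-parallel graphs in which memory is charged to edges \cite{KLMU18}. The exchange of a memory-increasing segment with a later memory-decreasing one, which we use in Lemma~\ref{lem:valley}, is familiar from this line of work.

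For general graphs, Bansal, Katzelnick and Schwartz \cite{BKS24} approximate cutwidth and pathwidth within $\log^{1+o(1)}n$. Anand \cite{Ana26} obtains $O(\log n)$ for these problems and for register sufficiency. Bonnet \cite{Bon26} shows that every constant factor is NP-hard for cutwidth and pathwidth. We do not improve the ratios for general graphs.

For bounded treewidth, the typical sequences of Bodlaender and Kloks \cite{BK96} compute unweighted pathwidth in time $n^{f(t)}$. They also handle cutwidth when the degree is bounded \cite{TSB05}. The number of typical sequences is exponential in the optimal value, which rules out large weights. Groenland, Joret, Nadara and Walczak \cite{GJNW23} approximate unweighted pathwidth within $O(t\sqrt{\log t})$ in polynomial time, and F\"urer \cite{Fur16} computes it exactly in time $2^{O(p^2)}n$, where $p$ is the pathwidth. Korhonen and Lokshtanov \cite{KL23} give a parameterized approximation scheme for treewidth itself.

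Our structure theorem can be viewed as an approximate, weighted relative of the Dealternation Lemma of Boja\'nczyk and Pilipczuk \cite{BP22}, with a bound that does not depend on the optimal value. Its use of binary expansions is inspired by the merge-and-reduce technique \cite{BS80,MP80}. Geometric rounding of table entries on tree decompositions follows Lampis \cite{Lam14}.

For rematerialization, Kumar et al.\ \cite{KPS19} use tree decompositions to obtain schedules of small memory, with no comparison to the cheapest schedule for a given budget. Per-node limits on recomputation are used in the solver of Bartan et al.\ \cite{BLT23}. For one-shot red-blue pebbling on general DAGs, Carpenter et al.\ \cite{CRSS16} lose a factor $O(\log^{3/2}n)$ in both memory and cost.

\section{Model and Preliminaries}\label{sec:model}

For an ordering $\sigma$ and a set $S$, we write $\sigma|_S$ for the induced ordering of $S$. An \emph{interval} of $\sigma$ is a set of consecutive elements.

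\begin{definition}[Local Load Model]
An instance consists of a set $X$ of \emph{events} and a set $\T$ of \emph{terms}. Each event $v$ has a \emph{surcharge} $\sur(v)\ge0$. Each term $e$ has a nonempty \emph{scope} $X_e\subseteq X$ and a list of \emph{allowed} orderings of $X_e$, and the scopes cover $X$. Each allowed ordering $\pi$ comes with a \emph{price} $p_e(\pi)\ge0$ and \emph{loads} $\ell_e(\pi,i)\ge 0$ for $0\le i\le|X_e|$, where $\ell_e(\pi,0)=0$.

A \emph{schedule} is an ordering $\sigma$ of $X$ such that $\sigma|_{X_e}$ is allowed for every $e$. Its price is $\sum_e p_e(\sigma|_{X_e})$. The load of a set $A\subseteq\T$ at an event $v$ is
\[
F_A(\sigma,v):=\sum_{e\in A}\ell_e\bigl(\sigma|_{X_e},\,|\{u\in X_e: u\text{ is at or before }v\text{ in }\sigma\}|\bigr).
\]
We write $F:=F_\T$. The \emph{peak} of $\sigma$ is $\max_{v}\,(F(\sigma,v)+\sur(v))$.
\end{definition}

The \emph{treewidth} of an instance is that of the graph on $X$ in which two events are adjacent if they share a scope. Its \emph{size} $N$ is the total number of entries in its description; we assume $N\ge4$. Prices and surcharges are zero unless specified. A \emph{constraint} $u\prec v$ is a term with scope $\{u,v\}$, zero loads, and the single allowed ordering $(u,v)$.

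Two schedules are \emph{equivalent} if they agree on every scope. Equivalent schedules have the same price. Within an equivalence class, $F_A(\sigma,v)$ depends only on which events from the scopes of $A$ occur at or before $v$. We use this fact without further comment.

\subsection{Clusters and Runs}

For $A\subseteq\T$, define its events, its \emph{boundary} and its \emph{interior} by
\[
X_A:=\bigcup_{e\in A}X_e,\qquad \partial A:=X_A\cap X_{\T\setminus A},\qquad I_A:=X_A\setminus\partial A.
\]
The sets $I_A$, $\partial A$ and $I_{\T\setminus A}$ partition $X$. If $A$ and $B$ are disjoint, then $I_A\cap X_B=\emptyset$. If $B\subseteq A$, then
\begin{equation}\label{eq:ring}
I_B\subseteq I_A\qquad\text{and}\qquad\partial(A\setminus B)\subseteq\partial A\cup\partial B.
\end{equation}
The second inclusion holds because a term outside $A\setminus B$ is either outside $A$ or inside $B$.

\begin{definition}[Run]
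A \emph{run} of $A$ in a schedule $\sigma$ is a maximal nonempty interval of $\sigma$ contained in $I_A$.
\end{definition}

\begin{definition}[Hierarchy]
A \emph{hierarchy} is a rooted tree whose leaves are the terms and whose other vertices have two children each. We identify a tree vertex with the set of terms below it and call it a \emph{cluster}. The root $\T$ has depth $0$. The \emph{width} is the least $w$ such that $|\partial x|\le w$ for every cluster $x$ and $|X_e|\le w$ for every term $e$.
\end{definition}

The following standard fact is proved in Appendix~\ref{app:hierarchy}.

\begin{restatable}{lemma}{hierarchylemma}\label{lem:hierarchy}
For an instance of size $N$ and treewidth $t$, a hierarchy of width $O(t)$ and depth $O(\log N)$ can be computed in time $2^{O(t)}N$.
\end{restatable}

\section{Every Schedule can be Gathered}\label{sec:gather}

This section proves the structure theorem. It is an existence statement, and the algorithm never carries out the construction.

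\begin{theorem}[Gathering]\label{thm:gather}
Fix a hierarchy of width $w$ and depth at most $D$, where $D\ge2$. Let $M>0$, and let $\sigma$ be a schedule with $F(\sigma,v)\le M$ for all $v$. Then there is an equivalent schedule $\sigma^*$ such that
\begin{enumerate}[label=(\roman*)]
\item every cluster has at most $r=O\bigl((w/\eps)\log^2D\,\log(D/\eps)\bigr)$ runs in $\sigma^*$, and
\item $F(\sigma^*,v)\le F(\sigma,v)+\eps M$ for every event $v$.
\end{enumerate}
\end{theorem}

We use the parameters
\begin{gather*}
h:=\lfloor\log_2D\rfloor+1,\qquad \eta:=\frac{\eps}{4h},\qquad \delta:=\frac{\eps M}{4D},\qquad L:=\left\lceil\log_{1+\eta}\frac{8D}{\eps}\right\rceil,\\
r:=2w+2+h\bigl(2w+2L(2w+1)\bigr).
\end{gather*}
Since $L=O((h/\eps)\log(D/\eps))$, this value of $r$ has the stated order.

\subsection{The Reference Schedule}

Among the schedules $\rho$ that are equivalent to $\sigma$ and satisfy $F(\rho,v)\le F(\sigma,v)$ for all $v$, fix one that minimizes $\sum_vF(\rho,v)$. Write $f_A(v):=F_A(\rho,v)$, and call a run in $\rho$ a \emph{$\rho$-run}.

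The \emph{gain} of a $\rho$-run of $A$ is the value of $f_A$ at its last event minus the value just before its first event. (The value before the first event of $\rho$ is zero.) A $\rho$-run is \emph{rising} if its gain is positive.

\begin{lemma}[Idle parts form valleys]\label{lem:valley}
Let $A\subseteq\T$ be arbitrary, and let $J$ be a maximal interval of $\rho$ that avoids $\partial A$.
\begin{enumerate}[label=(\alph*)]
\item Among the $\rho$-runs of $A$ in $J$, all non-rising runs precede all rising runs.
\item Along the events of $J\setminus I_A$, the function $f_A$ is first nonincreasing and then nondecreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
The interval $J$ consists of alternating $\rho$-runs of $A$ and of $\T\setminus A$. Suppose that a run $R$ of gain $\Delta>0$ is immediately followed by a run $R'$ of gain $\Delta'\le0$, and exchange the two. No scope meets both $I_A$ and $I_{\T\setminus A}$, so the result is an equivalent schedule. The total load changes by $-\Delta<0$ at each event of $R'$, by $\Delta'\le0$ at each event of $R$, and nowhere else. This contradicts the choice of $\rho$.

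Hence every run in $J$ that comes after a rising run is itself rising, which gives (a). Between consecutive events of $J\setminus I_A$, the value of $f_A$ either stays the same or changes by the gain of the run of $A$ between them. So (b) follows from (a).
\end{proof}

\subsection{Blocks and Anchors}

For an integer $1\le i\le D$, let
\begin{equation}\label{eq:dyadic}
\Dy(i):=\bigl\{(a,a+2^k)\ :\ a,k\ge0,\quad 2^{k+1}\mid a,\quad a+2^k\le i<a+2^{k+1}\bigr\}.
\end{equation}
There is one pair for each nonzero binary digit of $i$, and the corresponding intervals $(a,b]$ partition $(0,i]$. For example, $\Dy(13)=\{(0,8),(8,12),(12,13)\}$. In particular, $|\Dy(i)|\le h$ and every exponent satisfies $k\le h-1$.

Let $y$ be a cluster of depth $i\ge1$, and let $\T=y_0\supset y_1\supset\dots\supset y_i=y$ be the path to it. For $0\le a<b\le i$ and an event $v$, put
\[
g_{a,b}(v):=f_{y_a\setminus y_b}(v)+(b-a)\delta,\qquad
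\lambda_{a,b}(v):=\left\lfloor\log_{1+\eta}\frac{g_{a,b}(v)}{\delta}\right\rfloor.
\]
These functions depend only on the path down to $y_b$. They satisfy $g_{a,m}+g_{m,b}=g_{a,b}$ for $a<m<b$. Since $\delta\le g_{a,b}\le 2M$, the \emph{level} $\lambda_{a,b}(v)$ lies in $\{0,\dots,L\}$.

\begin{definition}[Blocks and Anchors]
List the $\rho$-runs of $y$ in order. Place a \emph{cut} between two successive runs if
\begin{enumerate}[label=(\arabic*)]
\item an event of $\partial y$ lies between them, or
\item exactly one of them is rising, or
\item $\lambda_{a,b}$ differs on them for some $(a,b)\in\Dy(i)$.
\end{enumerate}
The cuts divide the list into groups. The union of the runs in a group is a \emph{block} of $y$. The \emph{anchor} of a block is its last event if its runs are rising, and its first event otherwise. For $v\in I_y$, we write $\anchor_y(v)$ for the anchor of the block containing $v$.
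\end{definition}

Condition (3) makes sense because $I_y$ avoids the scopes of $y_a\setminus y_b$, so that $\lambda_{a,b}$ is constant on each $\rho$-run of $y$. It follows that $\lambda_{a,b}$ is constant on each block whenever $(a,b)\in\Dy(i)$. By condition (1), each block is an interval of $\rho|_{X_y}$.

\begin{lemma}\label{lem:count}
Every non-root cluster $y$ has at most $r$ blocks.
\end{lemma}

\begin{proof}
At most $w$ cuts satisfy (1). Removing $\partial y$ leaves at most $w+1$ intervals of $\rho$. By Lemma~\ref{lem:valley}(a), each contains at most one further cut satisfying (2).

Now fix $(a,b)\in\Dy(i)$ and let $A:=y_a\setminus y_b$. By \eqref{eq:ring} we have $|\partial A|\le2w$. So at most $2w$ pairs of successive runs of $y$ are separated by an event of $\partial A$. Every other pair lies within one of the at most $2w+1$ maximal intervals $J$ that avoid $\partial A$. Since $I_y\cap X_A=\emptyset$, Lemma~\ref{lem:valley}(b) shows that $\lambda_{a,b}$ is nonincreasing and then nondecreasing along $J\cap I_y$. It therefore changes at most $2L$ times there.

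Thus each of the at most $h$ pairs $(a,b)$ causes at most $2w+2L(2w+1)$ cuts. In total there are at most $r-1$ cuts.
\end{proof}

\subsection{Constructing the Gathered Schedule}

To \emph{gather} $y$ in an ordering, delete all events of $I_y$ other than the anchors of its blocks, and then replace each anchor by its whole block, listed in the order of $\rho$. Blocks and anchors always refer to $\rho$; they are never recomputed. Algorithm~\ref{alg:gather} gathers the clusters from the top down.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{The schedule $\sigma^*$ of Theorem~\ref{thm:gather}}\label{alg:gather}
$\sigma_0:=\rho$\;
\For{$i=1,\dots,D$}{
obtain $\sigma_i$ from $\sigma_{i-1}$ by gathering the clusters of depth $i$, one at a time\;
}
\Return{$\sigma^*:=\sigma_D$}
\end{algorithm}

A cluster $y$ is \emph{intact} in a schedule $\tau$ if $\tau|_{X_y}=\rho|_{X_y}$ and every $\rho$-run of $y$ is an interval of $\tau$. In that case,
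\begin{equation}\label{eq:intact}
F_A(\tau,v)=f_A(v)\qquad\text{for all }A\subseteq y\text{ and }v\in X_y.
\end{equation}
The next lemma describes a single step. It says that gathering $y$ can raise the load only at events of $I_y$, and that such an event sees the outside load that its anchor saw. The proof is in Appendix~\ref{app:step}.

\begin{restatable}[One gathering step]{lemma}{steplemma}\label{lem:step}
Let $\tau$ be equivalent to $\rho$, let $y$ be a non-root cluster that is intact in $\tau$, and let $\tau'$ be obtained by gathering $y$.
\begin{enumerate}[label=(\alph*)]
\item The ordering $\tau'$ is a schedule equivalent to $\rho$. An intact cluster that is contained in $y$ or disjoint from $y$ stays intact.
\item The cluster $y$ has at most $r$ runs in $\tau'$. The number of runs does not increase for any cluster that contains $y$ or is disjoint from $y$.
\item For $u\notin I_y$, we have $F_y(\tau',u)\le F_y(\tau,u)$, and each term outside $y$ has the same load at $u$ in $\tau'$ as in $\tau$.
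\item For $v\in I_y$, we have $F_{\T\setminus y}(\tau',v)=F_{\T\setminus y}(\tau,\anchor_y(v))$.
\end{enumerate}
\end{restatable}

By part (a) and induction, every cluster of depth at least $i$ remains intact until the end of round $i$. So the lemma applies at every step, and $\sigma^*$ is equivalent to $\sigma$. Once a cluster has been gathered, all clusters gathered later are contained in it or disjoint from it. By part (b), it has at most $r$ runs in $\sigma^*$. The root has one run. This proves Theorem~\ref{thm:gather}(i).

\subsection{Bounding the Load}

Fix an event $v$. Disjoint clusters have disjoint interiors, so the clusters whose interior contains $v$ form a path $\T=y_0\supset\dots\supset y_d$. We use the functions $g_{a,b}$ and $\lambda_{a,b}$ of this path. Follow the anchors upward by setting
\[
v_{d+1}:=v,\qquad v_i:=\anchor_{y_i}(v_{i+1})\quad\text{for }i=d,d-1,\dots,1.
\]
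This is well defined because $v_i\in I_{y_i}\subseteq I_{y_{i-1}}$.

\begin{lemma}\label{lem:unroll}
$\displaystyle F(\sigma^*,v)\le f_{y_d}(v)+\sum_{i=1}^d g_{i-1,i}(v_i)$.
\end{lemma}

\begin{proof}
Consider round $i$, where $1\le i\le d$. Both $v_i$ and $v_{i+1}$ lie in $I_{y_i}$. By Lemma~\ref{lem:step}(c), gathering another cluster of depth $i$ does not increase $F_{\T\setminus y_i}$ at either event. Apply this to $v_i$ before $y_i$ is gathered and to $v_{i+1}$ afterwards, and apply Lemma~\ref{lem:step}(d) to the step that gathers $y_i$. We get
\[
F_{\T\setminus y_i}(\sigma_i,v_{i+1})\le F_{\T\setminus y_i}(\sigma_{i-1},v_i)
=F_{\T\setminus y_{i-1}}(\sigma_{i-1},v_i)+f_{y_{i-1}\setminus y_i}(v_i).
\]
The equality uses \eqref{eq:intact}, since $y_{i-1}$ is intact in $\sigma_{i-1}$. Chaining these inequalities and using $\T\setminus y_0=\emptyset$ gives $F_{\T\setminus y_d}(\sigma_d,v)\le\sum_{i=1}^dg_{i-1,i}(v_i)$. Also, $F_{y_d}(\sigma_d,v)=f_{y_d}(v)$ by \eqref{eq:intact}. Finally, no cluster gathered after round $d$ has $v$ in its interior, so $F(\sigma^*,v)\le F(\sigma_d,v)$ by Lemma~\ref{lem:step}(c).
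\end{proof}

The summands in Lemma~\ref{lem:unroll} are evaluated at $d$ possibly different events. The dyadic choice of cuts lets us evaluate all of them at $v$, at a loss of only $h$ rounding factors.

\begin{lemma}\label{lem:dyadic}
If $d\ge1$, then $\displaystyle\sum_{i=1}^dg_{i-1,i}(v_i)\le(1+\eta)^h\,g_{0,d}(v)$.
\end{lemma}

\begin{proof}
The events $v_i$ and $v_{i+1}$ lie in the same block of $y_i$. Hence $\lambda_{a,m}(v_i)=\lambda_{a,m}(v_{i+1})$ whenever $(a,m)\in\Dy(i)$. Suppose that $m<b\le d+1$ and that $(a,m)\in\Dy(i)$ for all $m\le i<b$. Then $\lambda_{a,m}(v_m)=\lambda_{a,m}(v_b)$, and so
\begin{equation}\label{eq:stable}
g_{a,m}(v_m)\le(1+\eta)\,g_{a,m}(v_b).
\end{equation}

Let $S(a,b):=\sum_{i=a+1}^bg_{i-1,i}(v_i)$. We claim that
\begin{equation}\label{eq:induct}
S(a,b)\le(1+\eta)^k\,g_{a,b}(v_b)\qquad\text{whenever }2^k\mid a\text{ and }b=a+2^k\le d.
\end{equation}
For $k=0$ this is an equality. For the inductive step, let $2^{k+1}\mid a$, $m=a+2^k$ and $b=a+2^{k+1}\le d$. By \eqref{eq:dyadic}, we have $(a,m)\in\Dy(i)$ for all $m\le i<b$. The inductive hypothesis and \eqref{eq:stable} give
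\[
S(a,b)=S(a,m)+S(m,b)\le(1+\eta)^k\bigl(g_{a,m}(v_m)+g_{m,b}(v_b)\bigr)\le(1+\eta)^{k+1}g_{a,b}(v_b),
\]
which proves \eqref{eq:induct}.

Now let $(a,m)\in\Dy(d)$, with $m-a=2^k$ and $k\le h-1$. By \eqref{eq:dyadic}, this pair belongs to $\Dy(i)$ for all $m\le i\le d$. Applying \eqref{eq:induct}, and then \eqref{eq:stable} with $b=d+1$, we obtain $S(a,m)\le(1+\eta)^hg_{a,m}(v)$. Summing over $\Dy(d)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gather}(ii)]
If $d=0$, Lemma~\ref{lem:unroll} gives $F(\sigma^*,v)\le F(\rho,v)\le F(\sigma,v)$. Otherwise, note that $(1+\eta)^h\le e^{\eps/4}\le1+\eps/2$. Lemmas~\ref{lem:unroll} and~\ref{lem:dyadic} give
\[
F(\sigma^*,v)\le(1+\eta)^h\bigl(F(\rho,v)+D\delta\bigr)\le\Bigl(1+\frac\eps2\Bigr)\Bigl(F(\sigma,v)+\frac{\eps M}4\Bigr)\le F(\sigma,v)+\eps M.\qedhere
\]
\end{proof}

\section{Finding a Gathered Schedule Efficiently}\label{sec:dp}

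\begin{theorem}\label{thm:general}
There is an algorithm that takes a local load instance of size $N$ and treewidth $t$ and a budget $M>0$, runs in time $\Time(t/\eps,N)$, and either fails or returns a schedule of peak at most $(1+\eps)M$. If a schedule of peak at most $M$ exists, the algorithm does not fail, and the price of its output is at most that of every such schedule.
\end{theorem}

Compute a hierarchy of width $w=O(t)$ and depth at most $D=O(\log N)$, with $D\ge 2$, by Lemma~\ref{lem:hierarchy}. Put $\eps':=\eps/6$, and let $r$ be the bound of Theorem~\ref{thm:gather} for accuracy $\eps'$. Define
\[
\gamma:=\frac{\eps'}{D+1},\qquad\mu:=\frac{\eps'M}{2|\T|},\qquad\Gamma:=\{\mu(1+\gamma)^j:j=0,1,\dots\}\cap[0,(1+\eps)M].
\]
To \emph{round} a number $\xi\ge0$ is to replace it by the least value $\mu(1+\gamma)^j\ge\xi$ with $j\ge0$. The result is at most $(1+\gamma)\xi+\mu$.

\subsection{Summaries}

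A \emph{fragment} of a cluster $x$ is an ordering of $X_x$ that all terms of $x$ allow, together with a partition of this ordering into intervals called \emph{pieces}. Each event of $\partial x$ must be a piece by itself, and there may be at most $r$ other pieces. The \emph{end value} of a piece is $F_x$ at its last event. Its \emph{top value} is the maximum of $F_x+\sur$ over its events. The price of a fragment is the total price of the terms in $x$.

A \emph{summary} of $x$ is a sequence of \emph{tokens}. Each token has a name in $\partial x\cup\{*\}$, an end value in $\Gamma$ and a top value in $\Gamma$. Each event of $\partial x$ is the name of exactly one token, and at most $r$ tokens are named $*$. A fragment \emph{obeys} a summary if its pieces correspond in order to the tokens, with each boundary event matched to the token of that name, and no value of a piece exceeds the corresponding value of its token.

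Let $x$ have children $y$ and $z$. Then $X_y\cap X_z=\partial y\cap\partial z$ and $\partial x\subseteq\partial y\cup\partial z$. A summary of $y$ and a summary of $z$ are \emph{combined} as follows.
\begin{enumerate}
\item \textbf{Shuffle.} Interleave the two sequences, keeping the order of each, so that the two tokens named by an event of $\partial y\cap\partial z$ share one position. All other positions hold one token.
\item \textbf{Add.} At each position, let $b_y$ and $b_z$ be the end values of the latest tokens of $y$ and of $z$ at or before that position, or zero if there is none. The end value of the position is $b_y+b_z$. If the position is named by an event $v$, its top value is $b_y+b_z+\sur(v)$. If it holds a $*$-token of $y$, its top value is the top value of that token plus $b_z$, and symmetrically for $z$.
\item \textbf{Group.} Keep the positions named in $\partial x$ as tokens. Partition the others into at most $r$ groups of consecutive positions. Turn each group into a $*$-token with the last end value and the largest top value of the group.
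\item \textbf{Round.} Round all values. Discard the result if some value is not in $\Gamma$.
\end{enumerate}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Scheduling with budget $M$}\label{alg:dp}
\ForEach{cluster $x$, from the leaves upward}{
\eIf{$x$ is a leaf}{
list all fragments of $x$, and round their values to obtain summaries with prices, discarding those with a value outside $\Gamma$\;
}{
combine every pair of stored summaries of the two children, using every shuffle and every grouping, and add their prices\;
}
store each summary obtained, with its least price and a derivation attaining that price\;
}
\Return{the schedule derived for a cheapest summary of the root, or failure if there is none}
\end{algorithm}

\subsection{Analysis}

\begin{lemma}[Soundness]\label{lem:sound}
The derivation of a stored summary yields a fragment that obeys the summary and has the stored price.
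\end{lemma}

\begin{proof}
This is clear at a leaf. At an internal cluster, take the fragments of the two children and replace each position of the shuffle by its piece. The children share only events of $\partial y\cap\partial z$, so this is an ordering of $X_x$ that restricts to both given orderings. All terms allow it, and the prices add. No event of $X_z$ occurs during a $*$-piece of $y$, so $F_z\le b_z$ throughout that piece, and symmetrically for $z$. Hence the values computed in step 2 are upper bounds on the true ones. Steps 3 and 4 preserve this property.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
If $\sigma$ is a schedule of peak at most $M$, then the root stores a summary whose price is at most that of $\sigma$.
\end{lemma}

\begin{proof}
Surcharges are nonnegative, so Theorem~\ref{thm:gather} applies to $\sigma$. It gives a schedule $\sigma^*$ of the same price and of peak at most $(1+\eps')M$. For each cluster $x$, let $\phi_x$ be the fragment $\sigma^*|_{X_x}$ whose pieces are the boundary events of $x$ and the runs of $x$ in $\sigma^*$. Loads are nonnegative, so all values of $\phi_x$ are at most $(1+\eps')M$.

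Let $H_x$ be the height of the subtree at $x$, and let $m_x$ be its number of vertices. We show by induction that $x$ stores a summary with three properties: it has the same sequence of names as $\phi_x$; its price is at most that of $\phi_x$; and each value $\xi$ of $\phi_x$ is represented by a value of at most
\begin{equation}\label{eq:error}
(1+\gamma)^{H_x+1}(\xi+\mu m_x).
\end{equation}
Since $m_x<2|\T|$, this bound is at most $e^{\eps'}(1+2\eps')M\le e^{\eps/2}M\le(1+\eps)M$. So such a summary is never discarded.

At a leaf, round the values of $\phi_x$. Now let $x$ have children $y$ and $z$. The pieces of $\phi_y$ and $\phi_z$ are intervals of $\sigma^*$, and they are disjoint except for shared boundary events. Their order in $\sigma^*$ therefore defines a shuffle. Each piece that is not an event of $\partial x$ lies in one run of $x$, and this defines a grouping into at most $r$ groups.

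Applied to the exact values of $\phi_y$ and $\phi_z$, steps 2 and 3 would produce the exact values $\xi$ of $\phi_x$. Applied to the summaries given by induction, they produce values of at most $(1+\gamma)^{H_x}(\xi+\mu(m_y+m_z))$. Since $m_x=m_y+m_z+1$, rounding gives \eqref{eq:error}. The prices add, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A fragment of the root is a schedule, and if it obeys a summary then its peak is at most $(1+\eps)M$. So Algorithm~\ref{alg:dp} is correct by Lemmas~\ref{lem:sound} and~\ref{lem:complete}.

For the running time, put $k:=t/\eps$ and $\Lambda:=\log_2(k\log_2N)$. Then $r+w=O(k\Lambda^3)$. Also $|\Gamma|=O((D/\eps)\log(N/\eps))$, so there are $(w+1)|\Gamma|^2=2^{O(\Lambda)}$ possible tokens. A cluster thus has $2^{O(k\Lambda^4)}$ possible summaries. A pair of summaries has $2^{O(r+w)}$ shuffles and groupings, and a leaf has at most $w!\,2^w$ fragments. The total time is
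\begin{equation}\label{eq:time}
N\cdot2^{O(k\Lambda^4)}.
\end{equation}
If $k\le\sqrt{\log_2N}$, the exponent is $O(\sqrt{\log N}(\log\log N)^4)=o(\log N)$. Otherwise $\log_2N<k^2$, so $\Lambda=O(\log k)$. In both cases the time is $\Time(k,N)$.
\end{proof}

By \eqref{eq:time}, for fixed $\eps$ the time is polynomial even when $t=O(\log N/(\log\log N)^4)$.

\begin{corollary}\label{cor:min}
For an instance that has a schedule, a schedule whose peak is at most $1+\eps$ times the minimum can be found in time $\Time(t/\eps,N)$.
\end{corollary}

\begin{proof}
Let $P$ be the minimum peak, and let $Q$ be the set of positive loads and surcharges in the input. If $Q$ is empty, any budget works. Otherwise put $\theta:=\eps/3$. The candidate budgets are $M_0:=\frac12\min Q$ and the numbers $q(1+\theta)^j$ for $q\in Q$ and $0\le j\le\lceil\log_{1+\theta}(|\T|+1)\rceil$. We call Theorem~\ref{thm:general} with accuracy $\theta$.

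If the call with $M_0$ succeeds, its output has peak below $\min Q$, hence zero. Otherwise $P>0$. Since $P$ is a sum of at most $|\T|+1$ numbers from $Q$, some candidate lies in $[P,(1+\theta)P]$. Every candidate that is at least $P$ succeeds. Binary search in the sorted list finds adjacent candidates $M^-<M^+$ such that $M^-$ fails and $M^+$ succeeds. Then $M^-<P$, so $M^+\le(1+\theta)P$. The output for $M^+$ has peak at most $(1+\theta)^2P\le(1+\eps)P$. There are $O(\log(N/\eps))$ calls.
\end{proof}

\section{Application: Computation Graphs}\label{sec:computation}

We recall the model of \cite{JPS23}. A \emph{computation graph} is a DAG $G=(V,E)$ with functions $\size\ge0$ and $\scratch$ on its nodes. Scratch may be negative, to describe in-place operations, subject to
\begin{equation}\label{eq:scratch}
-\scratch(v)\le\size(v)\qquad\text{and}\qquad-\scratch(v)\le\sum_{u:\,\delta^+(u)=\{v\}}\size(u),
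\end{equation}
where $\delta^+(u)$ is the set of out-neighbors of $u$. In a topological order, a node $u$ is \emph{live at $v$} if $u$ precedes $v$ and some out-neighbor of $u$ is equal to $v$ or follows it. Then
\[
\during(v):=\size(v)+\scratch(v)+\sum_{u\text{ live at }v}\size(u).
\]
The peak memory of the order is $\max_v\during(v)$, and $\OPT$ is the least peak memory of a topological order.

\subsection{Reducing Computation Graphs to Local Loads}\label{sec:reduce}

Let $K:=\max\{0,\max_v(-\scratch(v))\}$. The first inequality in \eqref{eq:scratch} shows that $\during(v)$ is at least the total size of the inputs of $v$. By the second, $K\le\OPT$.

For each node $v$, create an \emph{execution} event $v$ with surcharge $K+\scratch(v)\ge0$, and a \emph{release} event $\bar v$. The \emph{node term} of $v$ has scope $\{v,\bar v\}$ and allows only the ordering $(v,\bar v)$. Its load is $\size(v)$ after the first event and zero after the second. For every edge $(u,v)$, add the \emph{precedence constraint} $u\prec v$ and the \emph{holding constraint} $v\prec\bar u$.

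\begin{lemma}\label{lem:reduce}
The minimum peak of this instance is $\OPT+K$. The executions in a schedule of peak $P$ form a topological order of peak memory at most $P-K$.
\end{lemma}

\begin{proof}
Consider the execution of $v$ in a schedule. Neither $v$ nor any node live at $v$ has been released, so load plus surcharge is at least $\during(v)+K$. This proves the second statement.

Conversely, take a topological order. Release each node directly after its last out-neighbor, or directly after itself if it has none. Load plus surcharge then equals $\during(v)+K$ at the execution of $v$. At a release event, it is at most the load at the latest execution. So the peak is the peak memory of the order plus $K$.
\end{proof}

\mainthm*

\begin{proof}[Proof for treewidth]
Replace each node by its two events in every bag of a tree decomposition. This shows that the instance has treewidth at most $2t+1$, and its size is $O(tn)$. Apply Corollary~\ref{cor:min} with accuracy $\eps/2$. By Lemma~\ref{lem:reduce}, the resulting order has peak memory at most $(1+\eps/2)(\OPT+K)-K\le(1+\eps)\OPT$.
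\end{proof}

\subsection{Graphs of Bounded Clique-Width}

A \emph{$t$-expression} \cite{CO00} builds a digraph from single nodes with labels in $\{1,\dots,t\}$. Its operations are disjoint union, renaming a label, and adding all edges from one label to another. We make the usual assumption that it has length $O(t^2n)$.

The unions of an expression define a rooted binary tree with leaf set $V$. At each tree vertex, partition the nodes below it into at most $t$ nonempty \emph{classes}, according to their labels just before the next union (or at the end, for the root). Classes of different tree vertices are regarded as distinct objects. Nodes with equal labels are treated alike by all later operations. This has two consequences:
\begin{itemize}
\item each class of a child is contained in a class of its parent;
\item if $C$ and $C'$ are classes of two siblings, then $C\times C'$ is contained in $E$ or disjoint from $E$.
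\end{itemize}
The pairs with $C\times C'\subseteq E$ are found by one top-down pass over the expression, recording which pairs of labels will later be joined.

\begin{lemma}\label{lem:cw}
Given a $t$-expression, the instance of Section~\ref{sec:reduce} can be replaced by one of treewidth less than $9t$ and size $O(t^2n)$, with additional events, so that the following holds. The schedules of the old instance are exactly the restrictions of the schedules of the new one, and restriction preserves the peak. This remains true if the precedence constraints are omitted from the old instance, in which case $G$ may be any digraph.
\end{lemma}

\begin{proof}
Keep the node terms and surcharges. For each class $C$, add events $\pre(C)$, $\post(C)$ and $\rel(C)$. Replace the edge constraints by the following.
\begin{enumerate}
\item For the class $C=\{v\}$ of a leaf: $\pre(C)\prec v$, $v\prec\post(C)$ and $\rel(C)\prec\bar v$.
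\item For a class $C'$ of a child that is contained in the class $C$ of its parent: $\pre(C)\prec\pre(C')$, $\post(C')\prec\post(C)$ and $\rel(C)\prec\rel(C')$.
\item For classes $C,C'$ of two siblings with $C\times C'\subseteq E$: $\post(C')\prec\rel(C)$ and, if precedence constraints are present, $\post(C)\prec\pre(C')$.
\end{enumerate}
Give each tree vertex a bag containing the new events of its own classes and of its children's classes. Add $v$ and $\bar v$ to the bag of the leaf $v$. This is a tree decomposition with bags of size at most $9t$.

Rules 1 and 2 force $\pre(C)$ before all executions in $C$, $\post(C)$ after all executions in $C$, and $\rel(C)$ before all releases in $C$. Every edge belongs to a pair $C\times C'$ in rule 3. So the new constraints imply the old ones.

Conversely, take a schedule of the old instance and insert the new events into its gaps. Put $\pre(C)$ just before the first execution in $C$, $\post(C)$ just after the last execution in $C$, and $\rel(C)$ just before the first release in $C$. Within one gap, place the $\post$ events first, from deep to shallow, and then the others, from shallow to deep. Rule 1 holds by construction. For each constraint in rules 2 and 3, the gap of the left event is no later than the gap of the right event; for rule 3 this follows from the old constraints. If the gaps coincide, the order within the gap satisfies the constraint.

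The new events have no surcharge and change no load, so they do not affect the peak.
\end{proof}

Applying Lemma~\ref{lem:cw} before Corollary~\ref{cor:min} in the proof above gives the clique-width part of Theorem~\ref{thm:main}.

\subsection{Rematerialization and Offloading}\label{sec:plans}

Assume that scratch is nonnegative. At any time, each node is \emph{resident} or \emph{absent}, and initially all are absent. There are four types of operations on a node $v$.
\begin{itemize}
\item \emph{Compute} requires $v$ to be absent and its in-neighbors to be resident. It makes $v$ resident.
\item \emph{Store} requires $v$ to be resident and leaves it so.
\item \emph{Fetch} requires $v$ to be absent and to have been stored earlier. It makes $v$ resident.
\item \emph{Release} requires $v$ to be resident and makes it absent.
\end{itemize}
For each node and type, the input gives a nonnegative cost and a \emph{quota}, the number of times this operation may be used. A \emph{plan} is a legal sequence of operations that respects the quotas, computes every node at least once, and ends with all nodes absent. Its cost is the total cost of its operations. The memory at an operation is the total size of the nodes resident just after it, plus $\scratch(v)$ if it computes $v$. The memory of a plan is the maximum over its operations.

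\planthm*

\begin{proof}
For each node $v$ and each type, create as many events as the quota permits. Add one \emph{marker} event for $v$. In an ordering, the events of $v$ that precede its marker are \emph{real}, and those that follow it are \emph{void}. Every compute event of $v$ has surcharge $\scratch(v)$.

The term of a node $v$ has all events of $v$ as its scope. It allows an ordering if the real events obey the rules that concern $v$ alone, compute $v$ at least once, and leave $v$ absent. Its price is the cost of the real events. Its load is $\size(v)$ while the real events so far leave $v$ resident, and zero otherwise. The term of an edge $(u,v)$ has all events of $u$ and $v$ as its scope, and has zero loads. It allows an ordering if both node terms allow it and $u$ is resident at every real compute event of $v$.

The real events of a schedule form a plan whose cost is the price of the schedule and whose memory is at most its peak. Conversely, take a plan of memory at most $M$. Append all markers, and then all unused events. The result is a schedule whose price is the cost of the plan. At an appended event the load is zero, and the surcharge is at most $M$ because the plan computes every node. So the peak is at most $M$.

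The instance has treewidth less than $(4c+1)(t+1)$ and size $2^{O(c\log(c+1))}\,tn$. Theorem~\ref{thm:general} completes the proof.
\end{proof}

Suppose that recomputation is forbidden and that out-degrees are at most $d$. Then no value needs to be stored twice or fetched more than $d$ times, so quotas of at most $d+1$ lose nothing. Theorem~\ref{thm:plans} therefore matches the optimal transfer cost of weighted one-shot red-blue pebbling, using a factor $1+\eps$ more fast memory, in time $\Time(dt/\eps,n)$.

\section{Pathwidth and Cutwidth}

A \emph{path decomposition} is a sequence of bags in which each vertex occupies a nonempty interval of bags and the ends of each edge share a bag. In a \emph{directed path decomposition} \cite{Bar06}, an edge $(u,v)$ only requires that some bag containing $u$ is no later than some bag containing $v$. Given nonnegative vertex weights, the \emph{weighted (directed) pathwidth} is the least possible weight of a heaviest bag.

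Given nonnegative edge weights, the \emph{weighted cutwidth} is the minimum, over vertex orderings, of the largest total weight of the edges between a prefix and its complement. It has two directed versions. One counts only the edges that point backward. The other, called minimum storage, permits only topological orders.

\layoutthm*

\begin{proof}
For directed pathwidth, take the node terms of Section~\ref{sec:reduce}, with the weights as sizes and no surcharges. For each edge $(u,v)$, add the constraint $u\prec\bar v$. These are the holding constraints of the reversed digraph.

Given a schedule, form one bag after each event, consisting of the vertices that have been executed and not released. This is a directed path decomposition whose heaviest bag has weight equal to the peak. Conversely, given a decomposition, pass from each bag to the next by first releasing the vertices that leave and then executing those that enter. This is a schedule whose peak is at most the weight of a heaviest bag. The instance has treewidth at most $2t+1$, and Lemma~\ref{lem:cw} applies to it if a $t$-expression is given instead. So Corollary~\ref{cor:min} gives the result. For undirected pathwidth, replace each edge by two opposite edges.

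For cutwidth, delete isolated vertices and take the vertices as events. Each edge is a term that allows both orderings of its ends. Its load is the edge weight after the first end and zero after the second. For the two directed versions, either give the forward ordering zero load or forbid the backward ordering. The treewidth of the instance is at most $t$, and its peak is the objective value. Corollary~\ref{cor:min} applies again.
\end{proof}

The usual pathwidth $p$ is one less than the weighted pathwidth for unit weights. For $p\ge1$ we have $(1+\eps/2)(p+1)-1\le(1+\eps)p$, so the theorem covers it as well.

\section{Hardness}

\hardthm*

We reduce from 3-Partition, which is strongly NP-complete \cite{GJ79}. Its input consists of positive integers $a_1,\dots,a_n$ with $n=3m$, $\sum_ia_i=mB$ and $B/4<a_i<B/2$. The question is whether they can be split into $m$ groups of sum $B$ each.

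The branches in our construction follow \cite{JPS23}: the further a branch advances, the less it holds, but the higher the peak it must cross. In \cite{JPS23}, one heavy node feeds all branches. We instead force the heavy node to be live by means of a path of light nodes.

\subsection*{Reduction}

By scaling, assume that $B$ and all $a_i$ are multiples of $n+2$. Put
\[
T_j:=\tfrac12j(j+1)B,\qquad C:=T_m+(m+1)B,\qquad W:=2C,\qquad M:=W+C+n+1.
\]
We first give a construction with nonnegative scratch.
\begin{itemize}
\item For each $i$, there is a \emph{branch} $v_{i,m}\to v_{i,m-1}\to\dots\to v_{i,0}$ with $\size(v_{i,j})=ja_i$. The scratch of $v_{i,j}$ is $C-T_m$ for $j=m$, it is $C-T_j-(j+1)a_i$ for $1\le j<m$, and it is $W$ for $j=0$.
\item There are \emph{signal} nodes $q_1,\dots,q_n$ and $z_1,\dots,z_n$ of size $1$, and a node $z_{n+1}$ of size $0$, all with zero scratch. For $1\le i\le n$, there are edges $v_{i,m}\to q_i\to z_i\to z_{i+1}$.
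\item There is a node $s$ of size $W$ and scratch $M-W$, with the single edge $s\to z_{n+1}$.
\end{itemize}
The underlying graph is a tree of maximum degree three, and all numbers are polynomial in $n$ and $B$. For $j\ge1$, the input, the output and the scratch of $v_{i,j}$ together take memory
\begin{equation}\label{eq:branch}
ja_i+C-T_j.
\end{equation}
Since $a_i\le B$, this quantity is nonincreasing in $j$ and is at most $C$.

\begin{claim}\label{clm:yes}
If the partition exists, then $\OPT\le M$.
\end{claim}

\begin{proof}
Let $S_1,\dots,S_m$ be the groups. Run $s$ first. Then, for $j=1,\dots,m$ and each $i\in S_j$, run $v_{i,m}$, then $q_i$, and then continue along branch $i$ until $v_{i,j}$ has run.

While such a branch $i$ advances, the earlier branches hold at most $T_j-ja_i$ in total. By \eqref{eq:branch}, branch $i$ uses at most $ja_i+C-T_j$. The node $s$ holds $W$ and the signals hold at most $n$. So the memory is at most $W+C+n<M$.

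Next run $z_1,\dots,z_{n+1}$, with memory at most $W+T_m+n+1\le M$. This frees $s$ and all signals. Finally, finish the branches one at a time. The waiting branches hold at most $T_m$, and the active one uses at most $W+B$. The total is again at most $M$.
\end{proof}

\begin{claim}\label{clm:no}
If $\OPT\le M$, then the partition exists.
\end{claim}

\begin{proof}
Take an order of peak memory at most $M$. No node of positive size can be live at $s$. If some $v_{i,m}$ preceded $s$, then the path $v_{i,m},q_i,z_i,\dots,z_{n+1}$ would start before $s$ and end after it, so one of its nodes of positive size would be live at $s$. Hence $s$ runs first, and it stays live until $z_{n+1}$. Since $2W>M$, no node $v_{i,0}$ precedes $z_{n+1}$. On the other hand, every $v_{i,m}$ does.

Let $j(i)\ge1$ be the least $j$ such that $v_{i,j}$ precedes $z_{n+1}$. The output of $v_{i,j(i)}$ is held at least until $z_{n+1}$ runs. Put $A_j:=\sum_{i:\,j(i)=j}a_i$.

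Fix $k\in\{1,\dots,m\}$. Among the nodes $v_{i,j(i)}$ with $j(i)\le k$, if there are any, consider the one that runs last. By \eqref{eq:branch} and $T_{j(i)}\le T_k$, the memory at that node is at least $W+\sum_{j\le k}jA_j+C-T_k$. Therefore
\[
P_k:=\sum_{j\le k}j(A_j-B)=\sum_{j\le k}jA_j-T_k\le n+1.
\]
This bound is trivial if there is no such node. Since $P_k$ is a multiple of $n+2$, we conclude that $P_k\le0$. Summation by parts gives
\[
0=\sum_{j=1}^m(A_j-B)=\frac{P_m}{m}+\sum_{k=1}^{m-1}\frac{P_k}{k(k+1)}.
\]
So every $P_k$ is zero, and $A_j=B$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Claims~\ref{clm:yes} and~\ref{clm:no} prove hardness with scratch. To remove it, give each node $v$ of positive scratch a new private in-neighbor $v'$ of size $\scratch(v)$, and set all scratch to zero. These nodes $v$ had degree at most two, so the graph is still a tree of maximum degree three.

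Running each $v'$ directly before $v$ turns an order of the old graph into an order of the new graph with the same peak memory. Deleting the nodes $v'$ from an order of the new graph gives an order of the old graph whose peak memory is no larger. So $\OPT$ is unchanged.
\end{proof}

\appendix

\section{Hierarchies (Deferred Proof from Section~\ref{sec:model})}\label{app:hierarchy}

\hierarchylemma*

\begin{proof}
We use two known results. For a graph with at most $N$ vertices and treewidth $t$, a tree decomposition of width at most $2t+1$ can be found in time $2^{O(t)}N$ \cite{Kor21}. A tree decomposition of width $k$ can be converted, in time $k^{O(1)}N$, into a rooted binary one of width at most $3k+2$ and depth $O(\log N)$ \cite{BH98}. Applying both to the graph of the instance gives bags of size at most $6t+6$.

Every scope is a clique. It is therefore contained in a bag, namely the deepest among the topmost bags of its events. Assign each term to that bag. Below every bag that receives terms, attach a balanced binary tree of copies of the bag, with one leaf for each of these terms. Split each tree vertex with three children into two copies. The depth is still $O(\log N)$, because a root-to-leaf path enters at most one attached tree.

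An event that lies in the scope of a term below a tree vertex $x$, and also in the scope of a term elsewhere, belongs to the bag of $x$. Hence all boundaries and scopes have size at most $6t+6$. Delete the subtrees that contain no term, and suppress the vertices with one child. The result is the required hierarchy.
\end{proof}

\section{Gathering (Deferred Proof from Section~\ref{sec:gather})}\label{app:step}

\steplemma*

\begin{proof}
\textbf{(a)} The blocks of $y$ are disjoint intervals of $\rho|_{X_y}=\tau|_{X_y}$, so gathering does not change the order on $X_y$. It also does not change the order on $X\setminus I_y$. The scope of a term in $y$ lies in the first set, and the scope of any other term lies in the second. So $\tau'$ is a schedule equivalent to $\tau$.

Let $x$ be intact in $\tau$. If $x\subseteq y$, then the order on $X_x\subseteq X_y$ is unchanged. Each $\rho$-run of $x$ is an interval of a $\rho$-run of $y$, hence of a block, hence of $\tau'$. If $x$ is disjoint from $y$, then the order on $X_x\subseteq X\setminus I_y$ is unchanged. Two events outside $I_y$ that are adjacent in $\tau$ remain adjacent in $\tau'$, so the $\rho$-runs of $x$ remain intervals.

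\medskip
\textbf{(b)} Every block is an interval of $\tau'$, so $y$ has at most $r$ runs by Lemma~\ref{lem:count}. Now let $x$ contain $y$ or be disjoint from it. Write an ordering as a binary string, with a $1$ for each event of $I_x$ and a $0$ for each other event. All events of $I_y$ receive the same symbol. Gathering therefore deletes some symbols and repeats others in place. Neither operation increases the number of maximal strings of $1$'s.

\medskip
\textbf{(c)} The order on $X\setminus I_y$ is unchanged, which gives the statement about the terms outside $y$. Let $S$ and $S'$ be the sets of events of $X_y$ at or before $u$ in $\tau$ and in $\tau'$, respectively. If every block lies entirely on one side of $u$ in $\tau$, then $S=S'$ and we are done.

Otherwise, $u$ lies between two events of exactly one block. Let $R_1,\dots,R_q$ be the $\rho$-runs of this block. They are intervals of $\tau$, so $u$ lies between $R_j$ and $R_{j+1}$ for some $j$. Thus $S$ is the initial segment of $\rho|_{X_y}$ that ends with $R_j$. There are two cases.
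\begin{itemize}
\item The runs are not rising. Then the anchor precedes $u$, so $S'=S\cup R_{j+1}\cup\dots\cup R_q$. The load of $y$ at $u$ changes by the sum of the gains of $R_{j+1},\dots,R_q$, which is at most zero.
\item The runs are rising. Then the anchor follows $u$, so $S'=S\setminus(R_1\cup\dots\cup R_j)$. The load of $y$ at $u$ drops by the sum of the gains of $R_1,\dots,R_j$, which is positive.
\end{itemize}

\textbf{(d)} An event outside $I_y$ precedes $v$ in $\tau'$ exactly when it precedes $\anchor_y(v)$ in $\tau$. The scopes of the terms outside $y$ consist of such events.
\end{proof}

\end{document}
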